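# High-Accuracy Mean-Field Variational Inference via Branching Correction

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean-field (MF) approximation to a posterior solves a nonlinear fixed point equation. Idealized iterations for this equation converge exponentially fast, but the known guarantees for their non-conjugate implementations have cost polynomial in the inverse accuracy. We give an implementable algorithm whose cost is polylogarithmic in the inverse accuracy. Consider a smooth, strongly log-concave target on $\mathbb R^d$ with condition number $\kappa$, and any partition of the coordinates into $m$ blocks. The algorithm returns a sample within total variation distance $\varepsilon$ of the exact nonparametric MF approximation, using $m^2d^2(\kappa\log(2d/\varepsilon))^{O(1)}$ first-order queries in expectation. It needs no conjugacy, no weak dependence between blocks, and no third derivatives. The result follows from a general theorem that turns a rough approximation of a linearly stable mean-field equilibrium into a high-accuracy sampler. We also obtain such samplers for the equilibria of granular media equations and of mean-field Langevin dynamics with quadratic loss.

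## 1 Introduction

Posterior computation usually takes one of two routes. Markov chain Monte Carlo targets the posterior itself. For smooth, strongly log-concave posteriors, it reaches error $\varepsilon$ at a cost polylogarithmic in $1/\varepsilon$, which is called a *high-accuracy* guarantee. Variational inference (VI) replaces the posterior by the nearest member of a simpler family, and its mean-field (MF) version uses the family of product measures.

Outside conjugate models, MF inference has lacked a high-accuracy algorithm. Each factor of the solution is a Gibbs distribution whose potential is an expectation under the other, unknown, factors. Yao and Yang [1] proved exponential convergence for a Wasserstein gradient flow scheme that solves these equations. They also observed that its Langevin particle implementation stalls at an error floor, and they left open whether a Metropolis-type correction could help. Their neural network alternative avoids the floor if a nonconvex inner problem is solved exactly. The obstacle to an ordinary correction is that the acceptance probability depends on the unknown solution.

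In this paper, we show that an accept–reject correction can nevertheless be carried out in polynomial time. It reduces the time-discretization bias and the finite-particle bias together, to an exponentially small level.

### 1.1 Related work

Under log-concavity, convergence is known for the MF gradient flow [1, 2] and for coordinate ascent [3, 4, 5]. These results assume exact operations on probability measures. Jiang, Chewi and Pooladian [6] gave end-to-end guarantees for scalar blocks by optimizing over transport maps. Du, Wang, Zhang and Zhong [7] analyzed a particle algorithm, later studied beyond strong convexity in [8]. For scalar blocks and fixed $\kappa$, the bound of [7] requires about $d\varepsilon^{-2}$ particles and as many steps. Algorithms for general mean-field equilibria [9, 10] also have cost polynomial in $1/\varepsilon$.

Chen, Chewi, Daskalakis and Rakhlin [11] obtained high-accuracy sampling from unbiased, light-tailed stochastic gradients. In our problem, the natural unbiased gradient requires a sample from the solution itself. Nesting such a sampler inside a fixed point iteration multiplies the cost at every iteration.

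We use several existing devices: Poisson products in rejection sampling [12], stochastic Neumann series [13], and branching representations of nonlinear equations [14]. That analytic dependence on an unknown mean permits fast simulation is the theme of Nacu and Peres [15]. Our initialization is a variant of the method of [7], with random matchings as in [16].

### 1.2 Contribution summary

The main contribution is, to our knowledge, the first algorithm for general strongly log-concave MF inference with cost polynomial in $d$, $\kappa$ and $\log(1/\varepsilon)$ (Theorem 4.2).

On the methodological side, we expand the MF equation around a rough solution. The linear term can be large, so we invert it by averaging over independent batches, which needs no recursion. Only the quadratic remainder is estimated recursively. Because this remainder is small, the recursion is a subcritical branching process however strong the interaction is.

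On the theoretical side, Theorem 4.1 analyzes this construction on an arbitrary state space. Its hypotheses are a tail bound, linear stability, and a rough initial solution. Convexity enters only when we verify them.

### 1.3 Organization

Section 2 formulates the problem and Section 3 describes the correction. Section 4 states the main theorems, Section 5 supplies the initialization, and Section 6 gives examples. Proofs are in the appendices.

### 1.4 Notation

We write $\nu f=\int f\,d\nu$. Once the equilibrium $\rho$ is fixed, $\|f\|_r$ and $\langle\cdot,\cdot\rangle$ refer to $L^r(\rho)$ and $L^2(\rho)$, or to $\rho\otimes\rho$ for functions of two variables. We set
$$f^\circ=f-\rho f,\qquad \|f\|_\psi=\sup_{r\ge1}\|f\|_r/r,\qquad \varphi(t)=e^t-1-t .$$
The norm $\|\cdot\|_\psi$ is equivalent to the sub-exponential Orlicz norm. For a random variable, $\|\xi\|_{L^p}=(\mathbb E|\xi|^p)^{1/p}$. The 2-Wasserstein distance is $\mathsf W_2$. The letters $c$ and $C$ denote positive universal constants.

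## 2 Preliminary Results and Problem Formulation

### 2.1 Mean-field variational inference

Let $\pi\propto e^{-V}$ on $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$. The MF approximation is
$$q^*=\operatorname*{argmin}_{q=q_1\otimes\dots\otimes q_m}D_{\rm KL}(q\,\|\,\pi).$$
A *query* returns $V(x)$ and $\nabla V(x)$ at a chosen point $x$. If $V$ is strongly convex with bounded Hessian, then $q^*$ exists, is unique, and satisfies [2, 3]
$$q_j^*\propto e^{-V_j^*},\qquad V_j^*(x_j)=\int V(x_j,y_{-j})\,q^*(dy).\tag{1}$$

### 2.2 Nonlinear Gibbs equations

Let $(E,\lambda)$ be a $\sigma$-finite measure space and $W:E\times E\to\mathbb R$ a measurable kernel, not necessarily symmetric. We consider a probability measure $\rho$ such that $W\in L^2(\rho\otimes\rho)$ and
$$\rho\propto e^{-U_*}\lambda,\qquad U_*(x)=\int W(x,y)\,\rho(dy).\tag{2}$$
For any number of blocks, (1) is the special case
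$$\rho=q^*,\qquad W(x,y)=\sum_{j=1}^m V(x_j,y_{-j}).\tag{3}$$
Define the doubly centered kernel and its integral operator by
$$\widetilde W(x,y)=W(x,y)-\rho W(x,\cdot)-\rho W(\cdot,y)+(\rho\otimes\rho)W,\qquad Kf(x)=\int\widetilde W(x,y)f(y)\,\rho(dy).$$
The operator $I+K$ is the linearization of (2) at $\rho$.

### 2.3 What can be computed to high accuracy

An algorithm may return either a description of $q^*$ or a sample from it. The classical bump argument from numerical integration rules out high accuracy in the first sense, already in the simplest case.

**Proposition 2.1.** *Let $d=m=1$. Suppose that, for every $V$ with $1\le V''\le2$ and $V'(0)=0$, an algorithm outputs a description of a measure $q$ satisfying ${\rm TV}(q,q^*)\le\varepsilon$ with probability at least $2/3$. Then, for small $\varepsilon$, it uses at least $c\varepsilon^{-1/3}$ expected queries on some such $V$.*

**Goal of this work.** We therefore seek a random point whose law is within $\varepsilon$ of $q^*$, at a cost polylogarithmic in $1/\varepsilon$.

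## 3 Mean-Field Inference via Branching Correction

### 3.1 Expansion around a rough solution

Let $\mu\propto e^{-U_0}\lambda$ be a rough approximation of $\rho$. Assume that we can evaluate $U_0$ and sample from $\mu$. The unknown is $G_*=\log(d\rho/d\mu)$. Put $Pf=f-\mu f$ and
$$f_0=P\Big(U_0-\int W(\cdot,y)\,\mu(dy)\Big),\qquad K_\mu f=P\int W(\cdot,y)\,Pf(y)\,\mu(dy),\qquad Bf=K_\mu f+\mu f .$$
The function $G_*$ equals $U_0-U_*$ up to a constant, and $\mu e^{G_*}=1$. These two facts give $PG_*=f_0-K_\mu e^{G_*}$ and $\mu G_*=-\mu\varphi(G_*)$. Adding them and using $K_\mu1=0$, we obtain
$$(I+K_\mu)\,G_*=f_0-B\varphi(G_*).\tag{4}$$

### 3.2 The branching estimator

A *batch* consists of $n$ independent triples $(X_i,Y_i,Y_i')\sim\mu^{\otimes3}$. Given a batch, set
$$\Delta_i(x)=W(x,Y_i)-W(x,Y_i')-W(X_i,Y_i)+W(X_i,Y_i'),$$
$$\widehat Kf=\frac1n\sum_if(Y_i)\Delta_i,\qquad \widehat Bf=\frac1n\sum_if(Y_i)(1+\Delta_i),$$
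$$\widehat f_0=\frac1n\sum_i\big[U_0-W(\cdot,Y_i)-U_0(X_i)+W(X_i,Y_i)\big].$$
These are unbiased for $K_\mu f$, $Bf$ and $f_0$. Every occurrence of a hat below uses a fresh batch.

**Algorithm 1: Estimate$(\ell)$.** If $\ell=0$, return the zero function. Otherwise:

1. Draw $k$ with $\mathbb P(k=j)=4^{-j}$ for $j\ge2$ and $\mathbb P(k=0)=11/12$.
2. If $k=0$, put $\Pi=0$. Otherwise obtain $G_1,\dots,G_k$ from independent calls to Estimate$(\ell-1)$, and put $\Pi=4^kG_1\cdots G_k/k!$.
3. Put $f=\widehat f_0-\widehat B\Pi$ and $F_0=0$.
4. For $0\le t<T$, put $F_{t+1}=(1-\eta)F_t+\eta(f-\widehat KF_t)$. Return $F_T$.

Step 2 estimates $\varphi$ of the previous level's mean without bias, and Step 4 approximately inverts $I+K_\mu$. A call makes at most $7/36$ further calls on average. Each $F_t$ is stored as a finite linear combination of $1$, $U_0$ and functions $W(\cdot,y)$.

### 3.3 The accept–reject step

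Let $[t]$ denote $t$ clipped to $[-1,1]$, and fix an integer $p\ge4$.

**Algorithm 2.** Repeat the following trial until it accepts.

1. Draw $X\sim\mu$ and $J\sim{\rm Poisson}(2)$.
2. Obtain $G_1,\dots,G_J$ from independent calls to Estimate$(2p)$.
3. With probability $\prod_{i\le J}(1+[G_i(X)])/2$, accept and return $X$.

Stop and return an arbitrary point if more than $8p$ trials, or more than $50p$ calls to Estimate including recursive ones, would be needed.

## 4 Theoretical Results

### 4.1 Analysis of the branching correction

**Assumption A.1 (tails).** For some $S,L\ge1$, we have $\|\widetilde W\|_\psi\le S$ and $\|Kf\|_\psi\le L\|f\|_2$ for all $f\in L^2(\rho)$.

By Cauchy–Schwarz, the first bound implies the second with $L=2S$. We keep both constants because $L$ can be much smaller in high dimension.

**Assumption A.2 (linear stability).** There is a closed subspace $H\subset L^2(\rho)$ that contains the constants and $W(\cdot,y)$ for $\rho$-almost every $y$. For some $\sigma\in(0,1]$, we have $\langle f,(I+K)f\rangle\ge\sigma\|f\|_2^2$ for all $f\in H$.

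The operator $K$ is not required to be small, and (2) may have other solutions.

**Assumption A.3 (warm start).** We have $U_0\in H$ and $\|(U_0-U_*)^\circ\|_\psi\le\delta$.

**Theorem 4.1 (From a rough solution to high accuracy).** *There is a universal $c_0>0$ with the following property. For an integer $p\ge4$, set*
$$\delta=\frac{c_0\sigma^2}{L^4p^7},\qquad n=\Big\lceil\frac{S^2}{\delta^2}\Big\rceil,\qquad\eta=\frac{\sigma}{9L^2},\qquad T=\Big\lceil\frac{72pL^2}{\sigma^2}\Big\rceil .$$
*Under Assumptions A.1–A.3, the output of Algorithm 2 has law within total variation distance $Ce^{-p}$ of $\rho$. Every run uses $O(pTn)$ samples from $\mu$, $O(pTn)$ evaluations of $U_0$, and $O(pT^2n^2)$ evaluations of $W$.*

With $p\asymp\log(1/\varepsilon)$, the warm start needs only inverse polylogarithmic accuracy. A method whose cost is polynomial in its inverse error is therefore enough to supply it.

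### 4.2 Analysis of mean-field variational inference

**Assumption B.1 (strong convexity and smoothness).** We have $V\in C^2(\mathbb R^d)$, $I\preceq\nabla^2V\preceq\kappa I$ and $\nabla V(0)=0$.

This is the usual normalization of a smooth, strongly convex potential with known minimizer.

**Theorem 4.2 (High-accuracy MF inference).** *Under Assumption B.1, for every block partition and every $\varepsilon\in(0,1/2)$, there is an algorithm whose output has law within total variation distance $\varepsilon$ of $q^*$. Its expected number of queries is at most*
$$C\,m^2d^2\,\big(\kappa\log(2d/\varepsilon)\big)^{C}.$$

The blocks may have any dimensions, and no parametric form is imposed on their marginals. The algorithm is Algorithm 2 with the initialization of Section 5. The proof verifies Assumptions A.1 and A.2 with
$$S=C\kappa\sqrt d,\qquad L=C\kappa\log(2m),\qquad\sigma=1/\kappa .\tag{5}$$

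## 5 Computation

**Warm start.** We keep an array $X=(X_j^a)$, where $X_j^a\in\mathbb R^{d_j}$, $a\le N$ and $j\le m$. For permutations $\omega=(\omega_1,\dots,\omega_m)$ of $\{1,\dots,N\}$, let
$$V_\omega(X)=\sum_{i=1}^NV\big(X_1^{\omega_1(i)},\dots,X_m^{\omega_m(i)}\big).$$

**Algorithm 3.** Start from $X=0$ and set $h=1/N$. Repeat $\lceil4N\log N\rceil$ times: draw independent uniform permutations $\omega$ and a standard Gaussian array $\xi$, and update
$$X\leftarrow X-h\nabla V_\omega(X)+\sqrt{2h}\,\xi.$$
Return $\overline U=N^{-1}\sum_aW(\cdot,X^a)$, where $X^a=(X_1^a,\dots,X_m^a)$.

Each step costs $N$ queries. Every summand of $\overline U$ is $1$-strongly convex and $\kappa$-smooth.

**Sampling from the rough solution.** We use the following theorem of Lee, Shen and Tian [17]. Let $F$ be an average of $N$ convex, $\kappa$-smooth functions on $\mathbb R^d$, and suppose $F$ is $1$-strongly convex with known minimizer. Then the law proportional to $e^{-F}$ can be sampled within total variation distance $\varepsilon'$ using an expected
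$$\big(N+\kappa\sqrt{Nd}+\kappa d\big)\log^{O(1)}(N\kappa d/\varepsilon')\tag{6}$$
first-order queries to the summands.

## 6 Examples

### 6.1 Granular media equations

**Corollary 6.1.** *Let $U,\Gamma\in C^2(\mathbb R^d)$ satisfy $I\preceq\nabla^2U\preceq\kappa I$, $\nabla U(0)=0$ and $0\preceq\nabla^2\Gamma\preceq\kappa I$, with $\Gamma$ even. The equilibrium $\rho\propto e^{-U-\Gamma*\rho}$ can be sampled within total variation distance $\varepsilon\in(0,1/2)$ using $Cd^2(\kappa\log(2d/\varepsilon))^C$ expected first-order queries to $U$ and $\Gamma$.*

### 6.2 Mean-field Langevin dynamics

Let $\lambda$ be a probability measure. Let $W$ be a symmetric positive semidefinite kernel with a separable feature space and $W(x,x)\le\beta$, where $\beta\ge1$. Consider the minimizer $\rho$ of
$$D_{\rm KL}(\nu\,\|\,\lambda)+\tfrac12\iint W\,d\nu\,d\nu .$$
This includes entropy-regularized training of infinitely wide two-layer networks with bounded neurons and squared loss, with the linear term absorbed into $\lambda$. Call a measure *frozen* if it is proportional to $e^{-\sum_ia_iW(\cdot,y_i)}\lambda$, where $a_i\ge0$ and $\sum_ia_i\le1$.

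**Corollary 6.2.** *For $\varepsilon\in(0,1/2)$, the measure $\rho$ can be sampled within total variation distance $\varepsilon$ using $C(\beta\log(2/\varepsilon))^C$ kernel evaluations and samples from frozen measures.*

This bound involves neither a dimension nor log-concavity. A frozen sample can always be drawn by rejection from $\lambda$, in at most $e^{2\beta}$ expected trials.

### 6.3 Bayesian latent variable models

The kernel (3) also makes sense when some blocks are discrete and $V$ is nonconvex, as in the latent variable models of [1]. Let $q^*$ be any solution of (1). Assumption A.1 holds with $S=\max\{1,4m\|V^\circ\|_\psi\}$ and $L=2S$ whenever these are finite.

Take $H$ to be the space of additive functions. By identity (19) below, which does not use convexity, Assumption A.2 says that the KL objective has a uniformly positive second variation at $q^*$. Theorem 4.1 thus applies at every such nondegenerate local minimum. In this setting the warm start and the sampler for $\mu$ remain hypotheses.

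## 7 Discussion

We have shown that the MF approximation of a smooth, strongly log-concave posterior admits a high-accuracy sampler, although a description of it cannot be computed to high accuracy. The result is a complexity bound, and we do not claim that the algorithm is practical. The exponents are unoptimized, and the proof gives the power $36$ for $\kappa$. It remains open whether the dependence on $d$ can match that of ordinary log-concave sampling, and whether exact sampling is possible at polynomial expected cost.

## Appendix A. Standard inequalities

Let $p\ge2$. For Hilbert-valued $\xi,\zeta$ with $\mathbb E[\zeta\mid\xi]=0$, the 2-smoothness of $L^p$ [18] gives
$$\|\xi+\zeta\|_{L^p}^2\le\|\xi\|_{L^p}^2+(p-1)\|\zeta\|_{L^p}^2 .\tag{7}$$
Consequently, if $\xi_1,\dots,\xi_n$ are conditionally i.i.d. given $\mathcal G$, then
$$\Big\|\frac1n\sum_i\xi_i-\mathbb E[\xi_1\mid\mathcal G]\Big\|_{L^p}\le2\sqrt{p/n}\,\|\xi_1\|_{L^p}.\tag{8}$$

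If $\|f\|_\psi\le a$, then $\|f^k\|_r/k!\le(kra)^k/k!\le(era)^k$. Hence, when $era\le1/2$,
$$\|e^{|f|}-1\|_r\le2era,\qquad\|\varphi(|f|)\|_r\le2(era)^2.\tag{9}$$

A $1$-strongly log-concave measure $\nu$ satisfies the Poincaré inequality with constant $1$. It also satisfies [19]
$$\|f-\nu f\|_{L^r(\nu)}\le C\sqrt r\,\|\nabla f\|_{L^r(\nu)},\qquad r\ge2.\tag{10}$$

Finally, for independent centered $g_1,\dots,g_m$, Theorem 6.21 of [20] and the maximal inequality for sub-exponential variables give
$$\Big\|\sum_jg_j\Big\|_\psi\le C\Big\|\sum_jg_j\Big\|_1+C\log(2m)\max_j\|g_j\|_\psi .\tag{11}$$

## Appendix B. Proof of Theorem 4.1

In this appendix the constants $C$ do not depend on $c_0$, which is taken sufficiently small.

### B.1 Preliminaries

Put $D=(U_0-U_*)^\circ$ and $w=d\mu/d\rho=e^{-G_*}$. Then $G_*=D+\log\rho e^{-D}$, and $0\le\log\rho e^{-D}\le\rho\varphi(|D|)\le\delta$. By (9) and Cauchy–Schwarz,
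$$\|G_*\|_\psi\le2\delta,\qquad\|w-1\|_4\le C\delta\le1,\qquad\|f\|_{L^r(\mu)}\le2\|f\|_{2r}.\tag{12}$$
The last bound holds with factor $4$ for functions of two variables, under $\mu\otimes\mu$ or $\rho\otimes\mu$.

Testing against $H^\perp$ shows that $U_*$, $G_*$ and the range of $K$ lie in $H$. The functions $\widehat f_0$, $\widehat Kf$ and $\widehat Bf$ also lie in $H$, almost surely.

The difference $W(x,y)-\widetilde W(x,y)$ is $U_*(x)$ plus a function of $y$. We may therefore replace $W$ by $\widetilde W$ in $\Delta_i$, and
$$K_\mu f=PK(wPf),\qquad\widehat f_0=D-\frac1n\sum_iD(X_i)-\frac1n\sum_i\big[\widetilde W(\cdot,Y_i)-\widetilde W(X_i,Y_i)\big].\tag{13}$$

For a random function $F$, write $F_{(p)}(x)=\|F(x)\|_{L^p}$ and define
$$\mathcal N(F)=\|F_{(p)}\|_\psi,\qquad\mathcal M(F)=\|F_{(p)}\|_{4p}\le4p\,\mathcal N(F).$$
Both are norms, and neither increases when $F$ is replaced by $\mathbb EF$. Minkowski's integral inequality gives
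$$(\mathbb E\|F\|_r^p)^{1/p}\le\|F_{(p)}\|_r\quad(r\le p),\qquad\mathcal N(F)\le p\,(\mathbb E\|F\|_\psi^p)^{1/p}.\tag{14}$$
For the second bound, use $\|F_{(p)}\|_r\le(\mathbb E\|F\|_{r'}^p)^{1/p}$ with $r'=\max(r,p)\le pr$.

### B.2 One batch

**Lemma 1.** *There is a universal $C_1\ge1$ such that, for every $F$ independent of the batch,*
$$\mathcal N(\widehat KF-KF)\le C_1p^2L\delta\,\mathcal M(F),\qquad\mathcal N(\widehat BF)\le C_1pL\,\mathcal M(F),\qquad\mathcal N(\widehat f_0)\le C_1p^2L\delta .$$

*Proof.* The operator $K$ annihilates constants and has centered range. Thus (13) gives
$$K_\mu f-Kf=K\big((w-1)Pf\big)-\rho\big((w-1)K(wPf)\big).$$
By Hölder's inequality and (12), the right side has $\psi$-norm at most $CL\delta\|f\|_4$. So (14) yields $\mathcal N(K_\mu F-KF)\le CpL\delta\,\mathcal M(F)$.

For the fluctuation, let $s(x)=\|\Delta_1(x)\|_{L^{2p}}$. With $r'=\max(r,2p)$, the bound (12) applied to the four terms of $\Delta_1$ gives
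$$\|s\|_r\le16\|\widetilde W\|_{2r'}\le32r'S.$$
Hence $\|s\|_\psi\le64pS$. Apply (8) conditionally on $F$. In the resulting bound, first integrate out $F$ and then use Cauchy–Schwarz:
$$\|(\widehat KF-K_\mu F)(x)\|_{L^p}\le2\sqrt{p/n}\;s(x)\,\|F_{(p)}\|_{L^{2p}(\mu)}\le4\sqrt{p/n}\;s(x)\,\mathcal M(F).$$
Since $S/\sqrt n\le\delta$, the first claim follows.

The second claim follows from the first, because $p\delta\le1$, $\mathcal N(KF)\le pL\,\mathcal M(F)$ and $\|F(Y_i)\|_{L^p}\le2\mathcal M(F)$.

In the formula (13) for $\widehat f_0$, the first two terms have $\mathcal N$-norm at most $Cp\delta$. The last average has mean $PK(w-1)$, whose $\psi$-norm is at most $CL\delta$. Its fluctuation has $\mathcal N$-norm at most $Cp^{3/2}S/\sqrt n$, by the argument just given. ∎

### B.3 The linear loop

Define
$$M=10pL/\sigma,\qquad A_\mu=I-\eta(I+K_\mu),\qquad R=\eta\sum_{t<T}A_\mu^t.$$
Then $R(I+K_\mu)=I-A_\mu^T$.

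**Lemma 2.** *Let $f$ be a random element of $H$ with $\mathcal N(f)<\infty$, independent of the batches in Step 4. Then $\mathbb EF_T=R\,\mathbb Ef$ and $\mathcal N(F_T)\le2M\,\mathcal N(f)$. Moreover, $\|A_\mu^Tu\|_\psi\le Me^{-2p}\|u\|_\psi$ for $u\in H$.*

*Proof.* Put $A=I-\eta(I+K)$ and $\gamma=\eta\sigma/2$. The $L^2$ operator norm of $I+K$ is at most $3L$. For $u\in H$, Assumption A.2 therefore gives
$$\|Au\|_2^2\le(1-2\eta\sigma+9\eta^2L^2)\|u\|_2^2\le(1-\gamma)^2\|u\|_2^2 .$$
Next, write
$$A^tu=(1-\eta)^tu-Kg,\qquad g=\eta\sum_{s<t}(1-\eta)^{t-1-s}A^su .$$
Since $\gamma\le\eta/2$, we have $\|g\|_2\le2(1-\gamma)^t\|u\|_2$. By (14), every random $F\in H$ satisfies
$$\mathcal N(A^tF)\le5pL(1-\gamma)^t\,\mathcal N(F).\tag{15}$$

Let $\mathcal E_t=\widehat KF_t-KF_t\in H$. Lemma 1 gives $\mathcal N(\mathcal E_t)\le\theta\,\mathcal N(F_t)$ with $\theta=4C_1p^3L\delta$, and our choice of $\delta$ ensures $M\theta\le1/4$. Unrolling Step 4 gives
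$$F_t=\eta\sum_{s<t}A^{t-1-s}(f-\mathcal E_s).$$
Since $5pL\eta/\gamma=M$, inequality (15) implies
$$\mathcal N(F_t)\le M\Big(\mathcal N(f)+\theta\max_{s<t}\mathcal N(F_s)\Big).$$
The norm bound follows by induction. Independence gives $\mathbb EF_{t+1}=A_\mu\mathbb EF_t+\eta\,\mathbb Ef$, which proves the formula for the mean.

Finally, let $u_t=A_\mu^tu$, so that $u_{t+1}=Au_t-\eta(K_\mu-K)u_t$. Taking expectations in Lemma 1 gives $\|(K_\mu-K)u_t\|_\psi\le\theta\|u_t\|_\psi$. Set $b=\max_{t\le T}(1-\gamma/2)^{-t}\|u_t\|_\psi$. Unrolling the recursion and using (15),
$$b\le5pL\|u\|_\psi+2M\theta\,b .$$
Hence $b\le M\|u\|_\psi$. The last claim follows because $\gamma T\ge4p$. ∎

### B.4 The branching step

Set $a=4C_1Mp^2L\delta$. Then $a\ge2\delta$, and
$$Mp^3La=400C_1c_0\tag{16}$$
is as small as we wish.

**Lemma 3.** *Let $G^\ell$ be the output of Estimate$(\ell)$, and let $g_\ell=\mathbb EG^\ell$. Then $\mathcal N(G^\ell)\le a$ for every $\ell$, and $\|g_{2p}-G_*\|_\psi\le3e^{-p}$.*

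*Proof.* Suppose $\mathcal N(G^\ell)\le a$, and consider a call at level $\ell+1$. The children are independent, so pointwise
$$\Pi_{(p)}=\Big(\sum_{k\ge2}4^{-k}\Big(\frac{(4G^\ell_{(p)})^k}{k!}\Big)^p\Big)^{1/p}\le\varphi\big(4G^\ell_{(p)}\big).$$
By (9), $\mathcal M(\Pi)\le Cp^2a^2$. Lemmas 1 and 2, together with (16), give
$$\mathcal N(G^{\ell+1})\le2M\big(C_1p^2L\delta+Cp^3La^2\big)\le a .$$
This proves the first claim.

The bound on $\Pi_{(p)}$ justifies summing expectations term by term, so $\mathbb E\Pi=\varphi(g_\ell)$. Thus $g_{\ell+1}=R(f_0-B\varphi(g_\ell))$. Applying $R$ to (4) and subtracting,
$$g_{\ell+1}-G_*=-RB\big(\varphi(g_\ell)-\varphi(G_*)\big)-A_\mu^TG_* .$$
Taking expectations in Lemmas 1 and 2 shows that $\|RBu\|_\psi\le2MC_1pL\|u\|_{4p}$. Also,
$$|\varphi(g_\ell)-\varphi(G_*)|\le|g_\ell-G_*|\,\big(e^{|g_\ell|+|G_*|}-1\big).$$
By Hölder's inequality and (9), the $L^{4p}$ norm of this function is at most $Cp^2a\|g_\ell-G_*\|_\psi$. Using (16),
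$$\|g_{\ell+1}-G_*\|_\psi\le\tfrac12\|g_\ell-G_*\|_\psi+Mae^{-2p}.$$
Iterate $2p$ times from $g_0=0$, and use $a\le Ma\le1$. ∎

### B.5 Accuracy and cost

First ignore the stopping limits. Write $G=G^{2p}$, and let $\bar g(x)$ be the expectation of the clipped value $[G(x)]$. By the Poisson generating function, a proposal $x$ is accepted with probability $e^{\bar g(x)-1}\ge e^{-2}$. The output law is therefore proportional to
$$e^{\bar g}\mu=e^u\rho,\qquad u=\bar g-G_*.$$

Clipping changes the mean by at most $\mathbb E|G(x)|^p$. Hence
$$\|\bar g-g_{2p}\|_2\le\|G_{(p)}\|_{2p}^p\le(2pa)^p\le e^{-p},$$
and Lemma 3 gives $\|u\|_2\le7e^{-p}$. Since $|u|\le1+|G_*|$, the total variation error is at most
$$\|e^u-1\|_1\le\|u\|_2\,\|e^{1+|G_*|}\|_2\le Ce^{-p}.$$

Now consider the limits. The probability that $8p$ trials all fail is at most $(1-e^{-2})^{8p}\le e^{-p}$. These trials make a Poisson$(16p)$ number of top-level calls. Explore the calls one at a time, and let $k_1,k_2,\dots$ be the independent draws in Step 1 of Algorithm 1. If there are more than $50p$ calls, then the number of top-level calls plus $k_1+\dots+k_{50p}$ exceeds $50p$. Since $\mathbb E2^k=17/12$, this event has probability at most
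$$e^{16p}(17/24)^{50p}\le e^{-p}.$$
The limits thus add at most $2e^{-p}$ to the error.

Each call uses $T+2$ batches. Its iterates involve $O(Tn)$ functions $W(\cdot,y)$, and they are evaluated at $O(Tn)$ points in total, including the points requested by the parent call. Multiplying by $50p$ gives the stated costs. ∎

## Appendix C. Proof of Theorem 4.2

Use the kernel (3), so that $\rho=q^*$ and $U_*=\sum_jV_j^*$. Let $H$ be the closed subspace of additive functions $\sum_jg_j(x_j)$. Both $V$ and $U_*$ have Hessians between $I$ and $\kappa I$. In particular, $\rho$ is $1$-strongly log-concave.

Put $Q=V-U_*$ and let $Y\sim\rho$. By (1),
$$\|\nabla^2Q\|_{\rm op}\le\kappa-1,\qquad\mathbb E[\nabla_jQ(Y)\mid Y_j]=0,\qquad\nabla_{x_j}\widetilde W(x,y)=\nabla_jQ(x_j,y_{-j}).$$
Integration by parts gives $\mathbb E|Y|^2\le\mathbb E\langle Y,\nabla V(Y)\rangle=d$. Each scalar coordinate of $\nabla Q$ and $\nabla U_*$ is centered and $\kappa$-Lipschitz. So for $r\ge2$, (10) implies
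$$\|Y\|_{L^r}\le C\sqrt{rd},\qquad\|\nabla_jQ\|_r\le C\kappa\sqrt{rd_j},\qquad\|\nabla Q\|_r+\|\nabla U_*\|_r\le C\kappa\sqrt{rd}.\tag{17}$$

### C.1 Verification of Assumption A.1

**Lemma 4.** *Let $Y^1,\dots,Y^N$ be i.i.d. from $\rho$, and let $\overline W_N=N^{-1}\sum_a\widetilde W(\cdot,Y^a)$. For $r\ge2$,*
$$(\mathbb E\|\overline W_N\|_r^r)^{1/r}\le Cr\kappa\sqrt{d/N}.\tag{18}$$
*Moreover, Assumption A.1 holds with the constants in (5).*

*Proof.* For fixed $x$, each coordinate of $\nabla\overline W_N(x)$ is a centered, $(\kappa/\sqrt N)$-Lipschitz function of $(Y^1,\dots,Y^N)$. By (10),
$$\|\nabla\overline W_N(x)\|_{L^r}\le C\kappa\sqrt{rd/N}.$$
A second application of (10), now in $x$, proves (18). The case $N=1$ gives $S$.

To bound $L$, write $Kf=\sum_jg_j(x_j)$ with each $g_j$ centered. Then
$$v_j(x_j):=\nabla g_j(x_j)=\mathbb E[\nabla_jQ(x_j,Y_{-j})f(Y)].$$
The Poincaré inequality, applied in each direction, gives $|v_j|\le\kappa\|f\|_2$. Therefore $\|g_j\|_\psi\le C\kappa\|f\|_2$. In view of (11) and $\|Kf\|_2\le\|v\|_2$, it remains to prove $\|v\|_2\le4\kappa\|f\|_2$.

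Let $\mathsf E_j$ integrate out block $j$, and put $\mathsf D_j=I-\mathsf E_j$. These are commuting orthogonal projections. Define $h_j(y)=v_j(y_j)\cdot\nabla_jQ(y)$. Then
$$\|v\|_2^2=\Big\langle f,\sum_j\mathsf E_jh_j\Big\rangle .$$
Conditionally on $y_j$, the function $h_j$ is centered and $\kappa|v_j(y_j)|$-Lipschitz. The Poincaré inequality therefore bounds both $\|h_j\|_2^2$ and $\sum_{l\ne j}\|\mathsf D_lh_j\|_2^2$ by $\kappa^2\|v_j\|_2^2$. It follows that
$$\Big\|\sum_j\mathsf D_jh_j\Big\|_2^2=\sum_{j,l}\langle\mathsf D_j\mathsf D_lh_j,\mathsf D_j\mathsf D_lh_l\rangle\le\sum_{j,l}\|\mathsf D_lh_j\|_2^2\le2\kappa^2\|v\|_2^2 .$$
Next apply the Efron–Stein inequality to $\sum_jh_j$, and then the Poincaré inequality in block $l$ to $\sum_{j\ne l}h_j$:
$$\Big\|\sum_jh_j\Big\|_2^2\le2\sum_l\|h_l\|_2^2+2\sum_l\Big\|\sum_{j\ne l}\nabla_{lj}^2V\,v_j\Big\|_2^2\le4\kappa^2\|v\|_2^2 .$$
The last step uses that $\nabla^2V$ minus its block diagonal has operator norm at most $\kappa-1$. Since $\mathsf E_j=I-\mathsf D_j$, we obtain $\|\sum_j\mathsf E_jh_j\|_2\le4\kappa\|v\|_2$, as required. ∎

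### C.2 Verification of Assumption A.2

**Lemma 5.** *Assumption A.2 holds with $\sigma=1/\kappa$.*

*Proof.* For a product measure $q$ with bounded density relative to $\rho$, define
$$\mathcal F(q):=D_{\rm KL}(q\,\|\,\pi)-D_{\rm KL}(\rho\,\|\,\pi)=D_{\rm KL}(q\,\|\,\rho)+qQ-\rho Q .$$
The optimal transport map $\mathsf T$ from $\rho$ to $q$ acts block by block, so the geodesic between them consists of product measures. Along this geodesic, $\mathcal F$ is $1$-strongly convex and is minimized at $\rho$. As in [3, 4], this gives $\mathcal F(q)\ge\mathsf W_2^2(q,\rho)/2$.

On the other hand, $\mathbb E\langle\nabla Q(Y),\mathsf T(Y)-Y\rangle=0$, because $\mathsf T$ acts block by block. Taylor's formula then gives
$$qQ-\rho Q\ge-\tfrac12(\kappa-1)\mathsf W_2^2(q,\rho)\ge-(\kappa-1)\mathcal F(q).$$
Hence $\mathcal F(q)\ge D_{\rm KL}(q\,\|\,\rho)/\kappa$.

Take bounded centered functions $g_j$, and put $G=\sum_jg_j$ and $q_t=\bigotimes_j(1+tg_j)q_j^*$. Then $D_{\rm KL}(q_t\,\|\,\rho)=t^2\|G\|_2^2/2+O(t^3)$. Since $\mathbb E[Q(Y)\mid Y_j]$ is constant,
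$$q_tQ-\rho Q=t^2\sum_{j<l}\rho(Vg_jg_l)+O(t^3).$$
By (3), $\langle G,KG\rangle=2\sum_{j<l}\rho(Vg_jg_l)$. Therefore
$$\mathcal F(q_t)=\frac{t^2}2\langle G,(I+K)G\rangle+O(t^3).\tag{19}$$
Letting $t\to0$ proves the claim for such $G$. It extends to all of $H$ by density and because $K$ annihilates constants and has centered range. ∎

### C.3 The warm start

**Lemma 6.** *Let $p\ge4$ be an integer and $N\ge16p\kappa^2$. With probability at least $1-3e^{-p}$, the output of Algorithm 3 satisfies*
$$\|(\overline U-U_*)^\circ\|_\psi\le C\kappa^2p\sqrt{md/N},\qquad|X|/\sqrt N\le C\kappa p\sqrt d .$$

*Proof.* Let $Y_j^a(t)$ be independent stationary Langevin diffusions with potentials $V_j^*$. Drive them by the same Brownian increments as Algorithm 3, and take them independent of the permutations. At each time the rows $Y^a$ are i.i.d. from $\rho$. We apply $\nabla U_*$ to arrays row by row.

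Over one step, the difference $Z=X-Y$ evolves as
$$Z^+=Z-h\big(\nabla V_\omega(X)-\nabla V_\omega(Y)\big)-h\zeta+\mathsf e,$$
where
$$\zeta=\nabla V_\omega(Y)-\nabla U_*(Y),\qquad\mathsf e=\int_0^h\big(\nabla U_*(Y(t+s))-\nabla U_*(Y(t))\big)\,ds .$$
The entries of $\zeta$ are those of $\nabla Q$ at the matched rows, which are again i.i.d. from $\rho$. By (17) and $h\le\kappa^{-2}$,
$$\|\zeta\|_{L^p}\le C\kappa\sqrt{Ndp},\qquad\|\mathsf e\|_{L^p}\le C\kappa\sqrt{Ndp}\;h^{3/2}.$$

Let $\bar\zeta$ be the average of $\zeta$ over $\omega$. Its $(a,j)$ entry is the average, over shifts $(s_l)_{l\ne j}$ modulo $N$, of
$$\frac1N\sum_{b=1}^N\nabla_jQ\big(Y_j^a,(Y_l^{b+s_l})_{l\ne j}\big).$$
For each shift, the summands are centered and i.i.d. given $Y_j^a$. By (8) and (17), this entry has $L^p$ norm at most $C\kappa p\sqrt{d_j/N}$. Summing squares over $a$ and $j$ gives $\|\bar\zeta\|_{L^p}\le C\kappa p\sqrt d$.

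Each $V_\omega$ is $1$-strongly convex and $\kappa$-smooth. Thus the conditional mean of $Z^+-\mathsf e$ given $(X,Y)$ has norm at most $(1-h)|Z|+h|\bar\zeta|$. The fluctuation around this mean has $L^p$ norm at most $2h(\kappa\|Z\|_{L^p}+\|\zeta\|_{L^p})$. Put $z=\|Z\|_{L^p}/\sqrt N$. By (7), convexity of the square, and $h=1/N\le1/(16p\kappa^2)$,
$$\frac{\|Z^+-\mathsf e\|_{L^p}^2}N\le(1-h/2)z^2+Ch\,\frac{\kappa^2p^2d}N .$$
Adding $\mathsf e$ through $(x+y)^2\le(1+h/4)x^2+(1+4/h)y^2$ yields
$$(z^+)^2\le(1-h/4)z^2+Ch\,\frac{\kappa^2p^2d}N .$$
Initially $z^2\le Cdp$. At termination we therefore have $z\le C\kappa p\sqrt{d/N}$. By Markov's inequality, outside an event of probability $2e^{-p}$,
$$|Z|/\sqrt N\le C\kappa p\sqrt{d/N},\qquad|Y|/\sqrt N\le C\sqrt{dp}.$$
These imply the stated bound on $|X|$.

Now decompose
$$(\overline U-U_*)^\circ=\Big(\frac1N\sum_a\big[W(\cdot,X^a)-W(\cdot,Y^a)\big]\Big)^\circ+\overline W_N .$$
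The map $y\mapsto\nabla_xW(x,y)$ is $\sqrt m\,\kappa$-Lipschitz. The first term therefore has Lipschitz constant at most $\sqrt m\,\kappa|Z|/\sqrt N$, and (10) bounds its $\psi$-norm as claimed.

For the second term, apply Markov's inequality to (18) at each integer $r\ge p$, with failure probability $e^{-2r}$. Outside an event of probability $e^{-p}$, we get $\|\overline W_N\|_r\le Cr\kappa\sqrt{d/N}$ for all these $r$. This implies $\|\overline W_N\|_\psi\le Cp\kappa\sqrt{d/N}$. ∎

### C.4 Completion of the proof

Take $p=\lceil\log(C/\varepsilon)\rceil\ge4$, and choose $\delta,n,\eta,T$ as in Theorem 4.1 with the constants (5). Run Algorithm 3 with $N=\lceil C\kappa^4p^2md/\delta^2\rceil$. On the event of Lemma 6,
$$\|(\overline U-U_*)^\circ\|_\psi\le\delta/2,\qquad|\nabla\overline U(0)|\le C\kappa^2p\sqrt{md}.$$

Run $\lceil C\kappa\log(\kappa pmd/\delta)\rceil$ steps of gradient descent on $\overline U$ from the origin. On the same event, the resulting point $\hat x$ satisfies $|\nabla\overline U(\hat x)|\le c\delta$. Put
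$$U_0(x)=\overline U(x)-\nabla\overline U(\hat x)\cdot x.$$
This function is additive, and by (10) it satisfies Assumption A.3 on that event. On every outcome, it is an average of $N$ functions that are $1$-strongly convex and $\kappa$-smooth, and its minimizer is $\hat x$.

Run Algorithm 2, producing each of its $O(pTn)$ samples from $\mu$ by (6), with accuracy $e^{-p}/(CpTn)$. Couple these samples with exact ones. Theorem 4.1 and Lemma 6 then give total error at most $Ce^{-p}\le\varepsilon$.

For the cost, write $\Lambda=\kappa\log(2d/\varepsilon)$. Then $T\le C\Lambda^C$, $n\le Cd\Lambda^C$ and $N\le Cmd\Lambda^C$. One first-order evaluation of $W(\cdot,y)$ costs $m$ queries. Up to factors $C\Lambda^C$, the query counts are:

- $N^2$ for Algorithm 3;
- $mN$ for gradient descent;
- $mnN$ in expectation for the samples from $\mu$ and the evaluations of $U_0$;
- $mn^2$ for the remaining evaluations of $W$.

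Each is at most $Cm^2d^2\Lambda^C$. ∎

## Appendix D. Remaining proofs

**Proof of Proposition 2.1.** Suppose the algorithm uses at most $n$ expected queries, where $n\ge1$ is an integer. Let $V_0(x)=3x^2/4$, and divide $[1,2]$ into $20n$ equal intervals. Obtain $V_i$ from $V_0$ by adding a smooth nonnegative bump supported inside interval $i$, with second derivative at most $1/2$ in absolute value and integral $cn^{-3}$.

Under $V_0$, the interior of some interval $i$ is queried with probability at most $1/20$. For this $i$, the outputs under $V_0$ and $V_i$ can be coupled to agree with probability at least $19/20$. The two targets assign masses to $(-\infty,0]$ that differ by at least $c'n^{-3}$. Success with probability $2/3$ on both therefore requires $2\varepsilon\ge c'n^{-3}$. ∎

**Proof of Corollary 6.1.** Apply Theorem 4.2 to the two-block potential
$$V(x,y)=U(x)+U(y)+\Gamma(x-y),$$
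whose Hessian lies between $I$ and $3\kappa I$. By uniqueness and symmetry, its MF approximation is $\rho\otimes\rho$ for some $\rho$. Equation (1) is then $\rho\propto e^{-U-\Gamma*\rho}$. Return the first block. ∎

**Proof of Corollary 6.2.** Write $W(x,y)=\langle\Phi(x),\Phi(y)\rangle$ with $|\Phi|^2\le\beta$, and let $\rho_\vartheta\propto e^{-\langle\vartheta,\Phi\rangle}\lambda$. The function
$$\Psi(\vartheta)=|\vartheta|^2/2+\log\lambda e^{-\langle\vartheta,\Phi\rangle}$$
has gradient $\vartheta-\rho_\vartheta\Phi$ and Hessian between $I$ and $(1+\beta)I$. If $\vartheta_*$ is its minimizer, then $\rho_{\vartheta_*}$ solves (2). By convexity of the objective in $\nu$, this measure is $\rho$.

Since $|\widetilde W|\le4\beta$ and $K$ is positive semidefinite, Assumptions A.1 and A.2 hold with $S=L=4\beta$, $H=L^2(\rho)$ and $\sigma=1$.

For the warm start we use an averaging iteration in the spirit of [10]. Starting from $\vartheta_0=0$, put
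$$\vartheta_{t+1}=(1-h)\vartheta_t+h\Phi(Y_t),\qquad Y_t\sim\rho_{\vartheta_t}.$$
Every $\rho_{\vartheta_t}$ is frozen. The conditional mean of this update is a gradient step on $\Psi$. For $h\le1/(1+\beta)$, inequality (7) gives
$$\|\vartheta_{t+1}-\vartheta_*\|_{L^p}^2\le(1-h)^2\|\vartheta_t-\vartheta_*\|_{L^p}^2+4p\beta h^2 .$$
Since $|\vartheta_*|^2\le\beta$, after $t=\lceil h^{-1}\log(1/h)\rceil$ steps we have $\|\vartheta_t-\vartheta_*\|_{L^p}^2\le5p\beta h$.

Take $h=c\delta^2/(p\beta^2)$ and $U_0=\langle\vartheta_t,\Phi\rangle$. By Markov's inequality, with probability at least $1-e^{-p}$,
$$\sup|U_0-U_*|\le\sqrt\beta\,|\vartheta_t-\vartheta_*|\le\delta/2.$$
Assumption A.3 then holds, and Theorem 4.1 with $p=\lceil\log(C/\varepsilon)\rceil$ completes the proof. ∎
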